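\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\allow}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\type}{\operatorname{type}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}
\title{An Exact Partitionability Criterion for Scheduling Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer and Klivans proved that a scheduling problem has a partitionable space of solutions if it is a disjoint union of convex cells, each with at most one weak inequality. We replace this hypothesis on a cell by a necessary and sufficient condition. We do so for a larger class of cells, which need not be convex: all conjunctions of AND/OR precedence constraints $\min_{a\in A}x_a\le x_q$ and their negations.

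Such a cell is partitionable if and only if it is shellable, if and only if all of its minors have positive fundamental expansions, if and only if none of its minors is a knot. Being a knot can be read off directly from the constraints. It follows that decision trees with knot-free cells are shellable, and that deciding partitionability of a cell is coNP-complete. For strict constraints $\min_{a\in A}x_a<x_q$ combined with weak inequalities, we prove the analogous criterion for positivity in general, and for partitionability under an additional hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{scheduling problem} on a finite set $V$ of jobs is a boolean combination $S$ of inequalities $x_p\le x_q$, where $x_p$ is the time slot of job $p$. Breuer and Klivans~\cite{BK} attached to $S$ a counting polynomial, a quasisymmetric function, and a set of faces of the braid arrangement called the allowed configuration. Their main structural theorem concerns \emph{almost open} conjunctions, in which at most one inequality is weak. It says that a disjoint disjunction of almost open conjunctions has a partitionable allowed configuration~\cite[Theorem~4.2]{BK}. This makes the fundamental expansion and the $h^*$-vector non-negative. Guo and Klivans~\cite[Theorem~6.3]{GK} recently carried the theorem over to type $D$ under the same hypothesis. The hypothesis is far from necessary, but two weak inequalities can already produce a negative coefficient.

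We determine exactly which condition should take its place, and we enlarge the supply of constraints at the same time. A \emph{waiting condition} $\min_{a\in A}x_a\le x_q$ says that $q$ may not start before some job of $A$ has started. These are the AND/OR precedence constraints of scheduling theory~\cite{MSS}. By a \emph{cell} we mean any conjunction of waiting conditions and strict inequalities. Our main result, Theorem~\ref{thm:main}, shows that four properties of a cell coincide: shellability, partitionability, positivity of all minors, and the absence of explicit minors which we call knots. For general complexes these properties behave very differently. Even Cohen--Macaulay complexes need not be partitionable~\cite{DGKM}, and partitionability is NP-complete when the complex is given by its list of facets~\cite{Woodroofe}.

Several special cases have a history. For conjunctions whose strict and weak inequalities come from a labeling of a poset, the partition is Stanley's decomposition of $(P,\omega)$-partitions~\cite{Stanley}. Arbitrary choices of strict and weak cover relations give the oriented posets of McNamara~\cite{McNamara}, and Lam and Pylyavskyy~\cite[Problem~7.3]{LP} asked which of these have positive fundamental expansions. We answer the form of their question in which positivity is required of all convex subposets. White~\cite{White20,White22} studied double posets and mixed graphs through Cohen--Macaulay and Serre conditions, and raised the question of shellability. When all constraints are weak, or all are strict, one is led to antimatroids and to the extremal functions of Edelman and Jamison~\cite{EJ}; see also~\cite{BHP}. Shellability then follows from that of semimodular lattices~\cite{Bjorner}. The difficulty lies in mixing strict and weak constraints when no labeling exists.

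The proof in~\cite{BK} uses a line shelling of a convex polytope. Ours decides which job comes first and then recurses, with priorities that change as the schedule proceeds. This scheme is modeled on the recursive atom orderings of Bj\"orner and Wachs~\cite{BW} and on the Koszul filtrations of Conca, Trung and Valla~\cite{CTV}. The main step is to show that suitable priorities always exist in the absence of knots. In the last section we exchange the roles of strict and weak constraints. There the criterion for positivity is again complete, but the criterion for partitionability is proved only under an extra hypothesis.

\section{Preliminaries and Minors}
\label{sec:prelim}

Let $S$ be a scheduling problem on $n$ jobs. Whether a vector $x$ satisfies $S$ depends only on the ordered set partition $\Phi=\Phi_1|\cdots|\Phi_\ell$ of $V$ that lists the level sets of $x$ in increasing order. We call the ordered set partitions that satisfy $S$ its \emph{solutions}. They form the \emph{allowed configuration} $\allow(S)$. We write $\ell(\Phi)$ for the number of blocks, $\type(\Phi)$ for the composition of block sizes, and $\Phi\le\Psi$ if $\Psi$ arises from $\Phi$ by splitting blocks. The maximal elements of this order are the permutations $w$. An interval $[\Phi,w]$ is a half-open simplex of full dimension.

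\begin{definition}
The problem $S$ is \emph{partitionable} if $\allow(S)$ is a disjoint union of intervals $[\Phi^1,w^1],\dots,[\Phi^N,w^N]$ in which the $w^i$ are permutations. It is \emph{shellable} if the intervals can be chosen and ordered so that every solution $\Psi\le w^i$ lies in one of the first $i$ of them.
\end{definition}

The scheduling quasisymmetric function has monomial and fundamental expansions
\[
K_S=\sum_{\Phi\in\allow(S)}M_{\type(\Phi)}=\sum_\alpha\lambda_\alpha L_\alpha ,
\]
and $S$ is \emph{$L$-positive} if all $\lambda_\alpha\ge0$. An interval $[\Phi,w]$ contributes $L_{\type(\Phi)}$, so partitionable problems are $L$-positive. The number of schedules with $k$ time slots is $\sum_ih^*_i\binom{k+n-i}{n}$, where $h_i^*$ is the sum of the $\lambda_\alpha$ with $\ell(\alpha)=i$. Hence $L$-positive problems are $h^*$-positive.

By inclusion--exclusion, $\lambda_\alpha$ is the sum of $(-1)^{\ell(\alpha)-\ell(\Phi)}$ over the solutions $\Phi$ whose type coarsens $\alpha$. Put
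\[
\eps(S)=\lambda_{(1,\dots,1)}=\sum_{\Phi\in\allow(S)}(-1)^{n-\ell(\Phi)},
\]
with $\eps=1$ when there are no jobs. For $n\ge2$ we get
\begin{equation}
\label{eq:two}
\lambda_{(1,\dots,1)}+\lambda_{(1,\dots,1,2)}=\sum_{\substack{\Phi\in\allow(S)\\ \text{last block of size }1}}(-1)^{n-\ell(\Phi)} .
\end{equation}

\begin{definition}
A \emph{cell} $C$ on $V$ is a conjunction of
\begin{itemize}
\item \emph{waiting conditions} $(A,q)$, meaning $\min_{a\in A}x_a\le x_q$, where the \emph{waiting set} $A$ is a non-empty subset of $V\setminus\{q\}$, and
\item strict inequalities $x_p<x_q$, which we draw as \emph{arcs} $p\to q$ with \emph{tail} $p$ and \emph{head} $q$.
\end{itemize}
\end{definition}

A weak inequality is a waiting condition with $|A|=1$, so every conjunction of strict and weak inequalities is a cell. The negation of a waiting condition is a conjunction of strict inequalities. Cells are therefore the same as conjunctions of waiting conditions and their negations.

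Fix a cell $C$ that has a solution. Its arcs then form no directed cycle. We call $p$ an \emph{ancestor} of $q$ if a path of one or more arcs leads from $p$ to $q$. We abbreviate $I\cup\{a\}$ and $I\setminus\{a\}$ to $I+a$ and $I-a$.

A set $I\subseteq V$ is \emph{closed} if, for each $q\in I$, it contains all ancestors of $q$ and meets all waiting sets of $q$. Thus $\Phi$ is a solution if and only if every union $\Phi_1\cup\dots\cup\Phi_j$ is closed and no block contains both ends of an arc. The unions that occur in solutions, including $\emptyset$, are called \emph{prefixes}.

For closed sets $I\subseteq J$, let $C[I,J]$ be the following cell on $J\setminus I$. It has the arcs of $C$ inside $J\setminus I$. It has the waiting condition $(A\cap J,q)$ for each condition $(A,q)$ of $C$ with $q\in J\setminus I$ and $A\cap I=\emptyset$. This is the problem that remains when the jobs in $I$ are done and the jobs outside $J$ are postponed. Write $C|J=C[\emptyset,J]$ and $C/I=C[I,V]$. Two facts are immediate from the definitions.
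\begin{enumerate}[(P1)]
\item If $\Phi$ and $\Psi$ are ordered set partitions of $I$ and $V\setminus I$, then $\Phi|\Psi$ solves $C$ if and only if $\Phi$ solves $C|I$ and $\Psi$ solves $C/I$.
\item Deleting the jobs of $I$ from a solution of $C|J$ gives a solution of $C[I,J]$.
\end{enumerate}
Hence a solution of $C|I$, followed by any solution of $C$ with $I$ deleted, solves $C$. This shows that a closed set $I$ is a prefix exactly when $C|I$ has a solution. It also shows that \emph{unions of prefixes are prefixes}.

The \emph{minors} of $C$ are the cells $C[I,J]$ for prefixes $I\subsetneq J$. By (P1) and (P2), each minor has a solution, and its prefixes are the sets $I'\setminus I$ with $I'$ a prefix of $C$ between $I$ and $J$. In particular, minors of minors are minors. If $C$ is a conjunction of inequalities solved by some permutation, the inequalities generate a partial order on $V$. The prefixes are then its order ideals and the minors are its convex subposets.

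\section{Partitionability and Positivity}
\label{sec:main}

\subsection{Knots}
The criterion compares two sets of jobs.

\begin{definition}
A waiting condition $(A,q)$ is \emph{slack} if $A$ contains an ancestor of $q$. A job is \emph{free} if all its waiting conditions, and all those of its ancestors, are slack. Let $X(C)$ be the set of free jobs and $T(C)$ the set of tails of arcs. A minor $N$ is a \emph{knot} if $X(N)=T(N)$. The cell $C$ is \emph{knot-free} if none of its minors is a knot.
\end{definition}

\begin{example}[The crown]
\label{ex:crown}
The cell $(x_1\le x_3)\wedge(x_2<x_3)\wedge(x_2\le x_4)\wedge(x_1<x_4)$ has $X=T=\{1,2\}$, so it is a knot. McNamara~\cite{McNamara} computed its quasisymmetric function to be $L_{22}+L_{211}+2L_{121}+L_{112}-L_{1111}$. All its strict inequalities are cover relations. So the inversion-to-descent condition of~\cite[Section~5]{White20} does not suffice for positivity.
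\end{example}

\begin{theorem}
\label{thm:main}
For a cell $C$ that has a solution, the following are equivalent.
\begin{enumerate}[(a)]
\item $C$ is shellable.
\item $C$ is partitionable.
\item Every minor of $C$ is $L$-positive.
\item $C$ is knot-free.
\end{enumerate}
\end{theorem}

Clearly (a) implies (b). We prove (b)$\Rightarrow$(c)$\Rightarrow$(d) now, and (d)$\Rightarrow$(a) in the next subsection.

Write $X=X(C)$, and $T(J)=T(C|J)$ for a prefix $J$. A prefix contains the ancestors of its members, so
\begin{equation}
\label{eq:XT}
X(C|J)=X\cap J,\qquad T(C[I,J])=T(J)\setminus I,
\end{equation}
and
\begin{equation}
\label{eq:add}
T(J_1\cup\dots\cup J_k)=T(J_1)\cup\dots\cup T(J_k).
\end{equation}
Ancestors of free jobs are free. Every subset of $X$ that contains the ancestors of its members is a prefix, since its jobs can be run one at a time along the arcs.

\begin{lemma}
\label{lem:two}
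In a knot, at least two jobs are not free, and each job that is not free has a waiting condition that is not slack.
\end{lemma}

\begin{proof}
All ancestors are tails, hence free. This gives the second claim. The jobs that are not free are the sinks of an acyclic digraph, so there is at least one. If $q$ were the only one, all other jobs would be ancestors of $q$. Then every waiting condition of $q$ would be slack, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
Let $I\subsetneq J$ be prefixes. By (b), every solution is refined by a permutation that solves $C$. So there are permutations $u$ and $v$ solving $C|I$ and $C/J$. Put $\Theta=u\,|\,J\setminus I\,|\,v$. By (P1), the solutions $\Psi\ge\Theta$ form a copy of $\allow(C[I,J])$. The coarsenings of a permutation $w$ form a boolean lattice. Hence an interval $[\Phi,w]$ of the partition meets this copy in $[\Phi\vee\Theta,w]$ if $\Theta\le w$, and misses it otherwise. So $C[I,J]$ is partitionable and therefore $L$-positive.
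\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
Let $V\neq\emptyset$, write $T=T(C)$, and suppose that $\eps(C|I)=\ind{I\subseteq X}$ for all prefixes $I\ne V$. The possible last blocks of a solution are the sets $V\setminus I$, where $I\neq V$ is a prefix containing $T$. Every set between $T$ and $X$ is a prefix. Sorting the solutions by their last block gives
\begin{equation}
\label{eq:eps}
\eps(C)=\sum_{\substack{T\subseteq I\subseteq X\\ I\ne V}}(-1)^{|V\setminus I|-1}
=\ind{X=V}-(-1)^{|V\setminus X|}\,\ind{X=T}.
\end{equation}
By induction and \eqref{eq:XT}, every knot-free cell has $\eps=\ind{X=V}$.

Now suppose that (d) fails, and replace $C$ by a knot minor with as few jobs as possible. Then \eqref{eq:eps} applies. Lemma~\ref{lem:two} gives $|V\setminus X|\ge2$, so $\lambda_{(1,\dots,1)}=\pm1$. The right side of \eqref{eq:two} is the sum of $\eps(C|I)$ over the prefixes $I$ of size $n-1$. No such $I$ lies in $X$, so this sum is zero. Therefore one of $\lambda_{(1,\dots,1)}$ and $\lambda_{(1,\dots,1,2)}$ equals $-1$.
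\end{proof}

\subsection{Constructing the Shelling}
The induction must remember which jobs may not share a slot with the job scheduled most recently. For $D\subseteq V$ and a new job $t$, define
\[
C^D=C\wedge\bigwedge_{q\in V}(x_t\le x_q)\wedge\bigwedge_{d\in D}(x_t<x_d).
\]
An \emph{atom} is a job with no ancestors and no waiting conditions. Every free job is an atom or has an atom as an ancestor. Let $Y(D)$ be the set of free jobs $q$ such that all atoms among $q$ and its ancestors lie in $D$.

\begin{definition}
A prefix $J$ \emph{obstructs} $D$ if $J\cap D\ne\emptyset$ and $T(J)=J\cap Y(D)$. The set $D$ is \emph{admissible} if no prefix obstructs it.
\end{definition}

The empty set is admissible. We will use the following observation several times.
\begin{equation}
\label{eq:obs}
\text{An atom outside $T(J)$ is an ancestor of no job in $X\cap J$.}
\end{equation}

\begin{proposition}
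\label{prop:shell}
If $C$ is knot-free and $D$ is admissible, then $C$ and $C^D$ are shellable.
\end{proposition}

Taking $D=\emptyset$ gives (d)$\Rightarrow$(a). The proposition rests on three lemmas.

\begin{lemma}
\label{lem:atoms}
Let $D$ be admissible and let $D^\circ$ be the set of atoms in $D$. Then $D^\circ$ is admissible, and $C^D$ and $C^{D^\circ}$ have the same solutions.
\end{lemma}

\begin{proof}
We have $Y(D^\circ)=Y(D)$, so a prefix obstructing $D^\circ$ obstructs $D$. Let $J$ be the first block of a solution of $C$, so that $T(J)=\emptyset$. If $J$ meets $D$, then admissibility forces $J\cap Y(D)\neq\emptyset$. Hence $J$ meets $D^\circ$.
\end{proof}

The second lemma supplies the priorities.

\begin{lemma}
\label{lem:chain}
Let $C$ be knot-free and let $D$ be an admissible set of atoms. Then the atoms have an ordering $a_1,\dots,a_m$ such that all sets $D_j=\{a_1,\dots,a_j\}$, $0\le j\le m$, are admissible and one of them is $D$.
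\end{lemma}

\begin{proof}
It suffices to show that an atom can be removed from $D$ if $D\ne\emptyset$, and that an atom can be added if $D$ misses one, in each case keeping admissibility.

Suppose that $D\neq\emptyset$ and that, for every $a\in D$, some prefix $J_a$ obstructs $D-a$. Choose $f(a)\in J_a\cap(D-a)$. The set $T(J_a)=J_a\cap Y(D-a)$ contains $f(a)$ but not $a$. By \eqref{eq:obs},
\[
T(J_a)\subseteq J_a\cap Y(D)\subseteq T(J_a)+a .
\]
Let $Z$ be a cycle of the map $f\colon D\to D$, and let $J$ be the prefix $\bigcup_{a\in Z}J_a$. Every element of $Z$ is $f(a)$ for some $a\in Z$. Therefore
\[
J\cap Y(D)=\bigcup_{a\in Z}T(J_a)=T(J),
\]
where the last equality is \eqref{eq:add}. So $J$ obstructs $D$, a contradiction.

Now let $E\ne\emptyset$ be the set of atoms outside $D$. Suppose that, for every $b\in E$, some prefix $J_b$ obstructs $D+b$. Then $b\in J_b$, since otherwise $J_b$ would obstruct $D$. So $T(J_b)=J_b\cap Y(D+b)$ contains $b$ and no other element of $E$. By \eqref{eq:obs},
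\[
T(J_b)\subseteq J_b\cap X\subseteq T(J_b)\cup E .
\]
For $J=\bigcup_{b\in E}J_b$ we obtain $J\cap X=\bigcup_{b\in E}T(J_b)=T(J)$. So $C|J$ is a knot, again a contradiction.
\end{proof}

The third lemma shows that admissibility survives the scheduling of a job.

\begin{lemma}
\label{lem:step}
Let $D$ and $D+a$ be admissible sets of atoms, with $a\notin D$. Then $D'=D\cup\{q : a\to q\}$ is admissible for $C/a$.
\end{lemma}

\begin{proof}
Let $Y'$ be the set $Y(D')$ formed in $C/a$. We first show that
\begin{equation}
\label{eq:Y}
Y'=Y(D+a)-a .
\end{equation}
In any cell and for any set $B$, a job $q$ lies in $Y(B)$ if and only if
\begin{enumerate}[(i)]
\item the tail of every arc into $q$ lies in $Y(B)$,
\item $q$ lies in $B$ or is the head of an arc, and
\item all waiting conditions of $q$ are slack.
\end{enumerate}
For $q\neq a$ we compare these conditions for $D'$ in $C/a$ and for $D+a$ in $C$, by induction along the arcs. The two versions of (i) agree by induction, and the two versions of (ii) agree by the definition of $D'$. The ancestors of $q$ in $C/a$ are its ancestors in $C$ other than $a$. So (iii) in $C$ implies (iii) in $C/a$.

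It remains to exclude that $q\in Y'$ while some condition $(A,q)$ of $C$ is not slack. In that case $a\in A$, and $a$ is not an ancestor of $q$. Since $q$ is not an atom of $C$, condition (ii) shows that its set $W$ of ancestors is non-empty. By (i) we have $W\subseteq Y(D+a)$, and so $W\subseteq Y(D)$ because $a\notin W$. In particular, $W$ meets $D$. Each waiting set of $q$ meets the prefix $W+a$, so $J=W+a+q$ is a prefix. It satisfies $T(J)=W=J\cap Y(D)$ and hence obstructs $D$. This contradiction proves \eqref{eq:Y}.

Suppose now that $J-a$ obstructs $D'$ in $C/a$, where $J$ is a prefix of $C$ containing $a$. By \eqref{eq:XT} and \eqref{eq:Y}, the set $J$ meets $D'$ and
\[
T(J)-a=\bigl(J\cap Y(D+a)\bigr)-a .
\]
If $a\in T(J)$, then $J$ obstructs $D+a$. If $a\notin T(J)$, then $J$ meets $D$, and by \eqref{eq:obs} the right side equals $J\cap Y(D)$. Then $J$ obstructs $D$. Both cases are impossible.
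\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
We use induction on $|V|$, the case $V=\emptyset$ being trivial. By Lemma~\ref{lem:atoms} we may assume that $D$ consists of atoms. Order the atoms as in Lemma~\ref{lem:chain}, with $D=D_r$.

Let $J$ be the first block of a solution of $C$. Then $T(J)=\emptyset$ and $C|J$ is not a knot. So $J$ contains a free job, and hence an atom. Thus $\allow(C)$ is the disjoint union of the sets
\[
\allow_j=\{\Phi\in\allow(C) : a_j\in\Phi_1,\ \Phi_1\cap D_{j-1}=\emptyset\},\qquad 1\le j\le m.
\]
When $a_j$ lies in the first block, every waiting condition $(A,q)$ with $a_j\in A$ holds automatically. Therefore $\allow_j$ is the allowed configuration of $(C/a_j)^{D'}$, where $D'=D_{j-1}\cup\{q: a_j\to q\}$ and $a_j$ plays the role of $t$. By Lemma~\ref{lem:step} and induction, it is shellable.

List the intervals of shellings of $\allow_1,\dots,\allow_m$ in this order. A solution that coarsens a permutation in $\allow_j$ has $a_j$ in its first block, so it lies in $\allow_1\cup\dots\cup\allow_j$. Hence the list is a shelling of $C$.

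Write $t\Phi$ for $\Phi$ with $t$ added to its first block. The solutions of $C^D$ are the $t|\Phi$ with $\Phi\in\allow(C)$, together with the $t\Phi$ with $\Phi\in\allow_j$ and $j>r$. Replace each interval $[\Phi,w]\subseteq\allow_j$ of the list by $[\,t|\Phi,\ t|w\,]$ if $j\le r$, and by $[\,t\Phi,\ t|w\,]$ if $j>r$. The new intervals partition $\allow(C^D)$. They form a shelling, because deleting $t$ from a solution below $t|w$ gives a solution of $C$ below $w$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Decision Trees}
As in~\cite{BK}, a \emph{decision tree} is a nested if-then-else statement. Here we allow each test to be a waiting condition or its negation, and each leaf to be any cell. The \emph{cell at a leaf} is the conjunction of the leaf with the outcomes of the tests above it. Cells without solutions count as knot-free.

\begin{corollary}
\label{cor:tree}
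A scheduling problem is partitionable if and only if it is equivalent to a disjoint disjunction of knot-free cells. A decision tree whose cells are knot-free is shellable. All these problems are $L$-positive and $h^*$-positive.
\end{corollary}

\begin{proof}
A disjoint union of partitionable configurations is partitionable. Conversely, an interval $[\Phi,w]$ is the allowed configuration of a cell, which is knot-free by Theorem~\ref{thm:main}.

In a decision tree, order the leaves so that at each test the branch where the waiting condition holds comes first. Waiting conditions are preserved under coarsening. So a solution that coarsens a permutation of one cell lies in that cell or an earlier one. The shellings of the cells can therefore be concatenated.
\end{proof}

\begin{example}[Almost open cells]
By Lemma~\ref{lem:two}, a knot has waiting conditions on two different jobs. So a cell is shellable whenever all its waiting conditions are imposed on a single job, however many there are and however large their waiting sets. An almost open conjunction has at most one waiting condition, with $|A|=1$. Hence Corollary~\ref{cor:tree} contains \cite[Theorem~4.2 and Corollary~4.4]{BK}.
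\end{example}

\begin{example}[Beyond labeled posets]
Consider the cell
\[
x_0\le x_a\le x_1,\qquad x_0<x_b<x_1,\qquad x_0\le x_c<x_1 ;
\]
compare \cite[Remark~5.9]{McNamara}. It does not come from a labeling $\omega$, which would need both $\omega(0)<\omega(1)$ and $\omega(0)>\omega(1)$. Yet it is knot-free. By Lemma~\ref{lem:two} a knot must contain job $0$. This job is free, so the knot contains $b$. Then $b$ is free, so the knot contains job $1$ and is the whole cell. But there $c$ is a tail that is not free.
\end{example}

\begin{example}[Antimatroids and conflicts]
A cell without arcs is knot-free if and only if every minor has an atom, that is, if and only if its prefixes form an antimatroid. Now take any cell and add conflicts $x_p\ne x_q$ along the edges of a graph. The result is a disjoint disjunction of cells, one for each orientation of the graph. An interval of solutions lies within a single orientation. So the problem is partitionable if and only if all these cells are knot-free. This settles partitionability for every conjunction of constraints on two jobs at a time, and in particular for the weak colorings of mixed graphs studied in~\cite{White22}.
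\end{example}

\begin{example}[Minors are needed in (c)]
Let $P$ be the cell $(x_1\le x_3\le x_5)\wedge(x_1\le x_4)\wedge(x_2\le x_5)$, and let $C=P\wedge(x_1<x_5)$. The minor of $C$ on $\{1,3,5\}$ is a knot, so $C$ is not partitionable. However,
\begin{align*}
K_C&=K_P-(M_5+M_{14}+M_{41}+M_{131})\\
&=K_P-L_5+L_{23}+L_{32}-L_{212}.
\end{align*}
The function $K_P$ is the sum of the fundamental functions given by the descent sets of the linear extensions of $P$~\cite{Stanley}. The extensions $12345$ and $14325$ contribute $L_5$ and $L_{212}$. So $C$ itself is $L$-positive.
\end{example}

\subsection{Complexity}
Condition (d) ranges over all minors. Unless $\mathrm P=\mathrm{NP}$, it cannot be replaced by a test that runs in polynomial time, even for convex cells.

\begin{theorem}
Deciding whether a cell, given by its list of constraints, is partitionable is coNP-complete. It remains so for conjunctions of strict and weak inequalities.
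\end{theorem}

\begin{proof}
A knot $C[I,J]$ is certified by solutions of $C$ that exhibit $I$ and $J$ as prefixes, and the equality $X=T$ can be checked in polynomial time. By Theorem~\ref{thm:main} the problem lies in coNP.

For hardness, take a CNF formula. After adding unused variables or repeating clauses, it has $m\ge2$ variables $z_i$ and $m$ clauses, both indexed modulo $m$. Create a job $v_\nu$ for each literal $\nu$. Create jobs $c_{i,\mu}$ and $q_{i,\mu}$ for each literal $\mu$ of the $i$th clause. Writing jobs for their variables, impose
\begin{align*}
v_\nu&\le q_{i,\mu}&&\text{for }\nu\in\{z_i,\neg z_i\},\\
v_\nu&< q_{i,\mu}&&\text{for }\nu\in\{z_{i+1},\neg z_{i+1}\},\\
v_{\neg\mu}&\le c_{i,\mu}<q_{i,\mu}.
\end{align*}
We claim that this cell has a knot if and only if the formula is satisfiable.

Given a satisfying assignment, take the jobs $v_\nu$ with $\nu$ true and, for each $i$, one job $q_{i,\mu}$ with $\mu$ true. They form a convex subposet. Its free jobs and its tails are both exactly the chosen $v_\nu$, so it is a knot.

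Conversely, let $N$ be a knot. It has a waiting condition, so it contains some $v_\nu$, say with $\nu$ a literal of $z_{i+1}$. This job is free, hence a tail, so $N$ contains some $q_{i,\mu}$. That job is not a tail, so by Lemma~\ref{lem:two} it has a waiting condition in $N$. Thus $N$ contains $v_{\nu'}$ for a literal $\nu'$ of $z_i$. Continuing around the cycle, $N$ contains a job $v_\nu$ for every variable and a job $q_{i,\mu}$ for every clause. Choose one such $v_\nu$ for each variable and make $\nu$ true. If $N$ contained both $q_{i,\mu}$ and $v_{\neg\mu}$, then by convexity it would contain $c_{i,\mu}$, a tail that is not free. So $\mu$ is true whenever $q_{i,\mu}$ lies in $N$, and the formula is satisfied.
\end{proof}

\section{Strict Waiting Conditions}
\label{sec:strict}

We now exchange strict and weak constraints. A \emph{dual cell} is a conjunction of strict waiting conditions $\min_{a\in A}x_a<x_q$ and weak inequalities $x_p\le x_q$ that is solved by at least one permutation. In this section the arcs $p\to q$ stand for the weak inequalities. Ancestors, atoms, closed sets, prefixes and minors are defined as before. Facts (P1) and (P2) and their consequences still hold. Minors are again dual cells, because each block of a solution can be ordered along the arcs.

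The sets $X$ and $T$ need new definitions. A job is now \emph{free} if neither it nor any of its ancestors has a waiting condition, and $X(C)$ is the set of free jobs. The possible first blocks of a solution are the non-empty subsets of $X(C)$ that contain the ancestors of their members. An arc is \emph{tight} if some solution has both its ends in one block, and $T(C)$ is the set of tails of tight arcs. As before, $T(J)=T(C|J)$, and a knot is a minor with $X=T$.

Equations \eqref{eq:XT} hold by (P1) and (P2), and $T(J)$ grows with $J$. Observation \eqref{eq:obs} holds because arcs into free jobs are tight. Equation \eqref{eq:add} can fail. For instance, in $(x_p\le x_q)\wedge(\min(x_p,x_a)<x_q)$ the arc is tight, but it is not tight in the restriction to $\{p,q\}$.

\begin{definition}
A dual cell $C$ is \emph{steady} if every tight arc of $C$ is tight in $C|J$ for every prefix $J$ containing its head.
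\end{definition}

Steady dual cells satisfy \eqref{eq:add}. By (P1) and (P2), an arc of $C[I,J]$ is tight there exactly when it is tight in $C|J$. So minors of steady dual cells are steady.

\begin{theorem}
\label{thm:dual}
For every dual cell $C$, the conditions of Theorem~\ref{thm:main} satisfy
\[
\mathrm{(a)}\Rightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}.
\]
All four are equivalent if $C$ is steady or has at most two weak inequalities. All four hold if $C$ has at most one weak inequality.
\end{theorem}

\begin{proof}
The proof of (a)$\Rightarrow$(b)$\Rightarrow$(c) is unchanged. Write $X=X(C)$ and $T=T(C)$. We always have $X\neq\emptyset$. If $X=\{p\}$, then $p$ is alone in the first block of every solution, so $p\notin T$. Hence a knot has $|X|=|T|\ge2$, and a dual cell with at most one arc is knot-free.

\smallskip
\emph{(c)$\Rightarrow$(d).} Suppose that $\eps(C/I)=\ind{T\subseteq I}$ for all prefixes $I\neq\emptyset$. Sorting the solutions by their first block gives
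\[
\eps(C)=\sum_{\substack{T\subseteq I\subseteq X\\ I\neq\emptyset}}(-1)^{|I|-1}=\ind{T=\emptyset}-(-1)^{|X|}\,\ind{X=T}.
\]
By induction, knot-free dual cells have $\eps=\ind{T=\emptyset}$. Let $N$ be a knot minor with the fewest jobs. Then $\eps(N)=\pm1$, and $\eps(N/a)=0$ for each atom $a$ because $|T(N)|\ge2$. By the mirror image of \eqref{eq:two}, one of its coefficients $\lambda_{(1,\dots,1)}$ and $\lambda_{(2,1,\dots,1)}$ is $-1$.

\smallskip
\emph{(d)$\Rightarrow$(c).} It suffices to show that a knot-free $C$ is $L$-positive. For $U\subseteq\{1,\dots,n-1\}$, let $\mathcal C_U(C)$ be the rational vector space spanned by the solutions $\Phi$ with $|\Phi_1\cup\dots\cup\Phi_j|\in U$ for all $0<j<\ell(\Phi)$. Grade it by the number of blocks. Let $\partial\Phi$ be the alternating sum of the merges of adjacent blocks, omitting those that are not solutions. Any ordered set partition between two solutions is a solution, so $\partial^2=0$. If $\alpha$ is the composition with partial sums $U$, then $\lambda_\alpha$ is $(-1)^{|U|+1}$ times the Euler characteristic of $\mathcal C_U(C)$. So it is enough to show that the homology lies in degree $|U|+1$.

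First let $U=\{1,\dots,n-1\}$. Let $\zeta_C$ be the sum of $\operatorname{sgn}(w)\,w$ over the permutations solving $C$. If $T=\emptyset$, then every refinement of a solution is a solution, so $\zeta_C$ is a cycle. We show by induction on $n$ that the homology is spanned by $\zeta_C$ if $T=\emptyset$, and is zero otherwise. For $n=0$ the complex is spanned by the empty permutation.

For non-empty $I$ with $T\subseteq I\subseteq X$, put $e_I=I\,|\,\zeta_{C/I}$. Then
\[
\partial e_I=\sum_{z\in X\setminus I}\pm\, e_{I+z},
\]
so the $e_I$ span a subcomplex. Filter both complexes by the size of the first block. The graded pieces of $\mathcal C_U(C)$ are direct sums of the complexes of the $C/I$, one for each possible first block $I$. By induction, the inclusion of the subcomplex is an isomorphism on the homology of each graded piece. Hence it is an isomorphism on homology.

If $T\not\subseteq X$, the subcomplex is zero. Otherwise there is a job $z\in X\setminus T$, because $C$ is not a knot. The pairs $e_I,e_{I+z}$ with $z\notin I$ cancel. Nothing is left if $T\ne\emptyset$. If $T=\emptyset$, only $e_{\{z\}}$ is left, in degree $n$. This proves the claim.

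For smaller $U$ we use the usual rank selection argument. Choose $i\notin U$ with $0<i<n$. The quotient $\mathcal C_{U+i}(C)/\mathcal C_U(C)$ is a direct sum, over the prefixes $I$ of size $i$, of products $\mathcal C_{U'}(C|I)\otimes\mathcal C_{U''}(C/I)$ with $|U'|+|U''|=|U|$. By induction on $n$, and downward induction on $|U|$, both this quotient and $\mathcal C_{U+i}(C)$ have homology only in degree $|U|+2$. The long exact sequence shows that $\mathcal C_U(C)$ has homology only in degree $|U|+1$.

\smallskip
\emph{(d)$\Rightarrow$(a), if $C$ is steady or has at most two arcs.} Define $Y(D)$ and admissible sets of atoms as in Section~\ref{sec:main}. The proof of Lemma~\ref{lem:chain} applies verbatim if $C$ is steady. It also applies if there are at most two arcs. Indeed, it uses \eqref{eq:add} only for a single prefix, or when the right side has at least two elements and so already contains every tail.

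Let $Y\subseteq X$ contain the ancestors of its members. Call $Y$ \emph{safe} if no prefix $J$ has $T(J)=J\cap Y\ne\emptyset$. Thus a set $D$ of atoms is admissible exactly when $Y(D)$ is safe, and $\emptyset$ is safe. We prove by induction on $|V|$ that $C$ and $C^{V\setminus Y}$ are shellable for every safe $Y$.

Let $D$ be the set of atoms in $Y$. Then $Y=Y(D)$. Otherwise, take $q\in Y(D)\setminus Y$ with all its ancestors in $Y$. It is not an atom, and the prefix $J$ consisting of $q$ and its ancestors has $T(J)=J-q=J\cap Y\neq\emptyset$, a contradiction.

Order the atoms by Lemma~\ref{lem:chain}, with $D=D_r$, and put $Y_j=Y(D_j)$. Let $\allow_j$ be the set of solutions whose first block contains $a_j$ and no later atom. Equivalently, the first block contains $a_j$ and lies in $Y_j$. So $\allow_j$ is the allowed configuration of $(C/a_j)^{V\setminus Y_j}$, with $a_j$ as $t$.

The set $Y_j-a_j$ is safe in $C/a_j$. To see this, suppose that a prefix $J\ni a_j$ has $T(J)-a_j=(J\cap Y_j)-a_j\neq\emptyset$. If $a_j\in T(J)$, then $J$ obstructs $D_j$. If not, then $J$ obstructs $D_{j-1}$ by \eqref{eq:obs}.

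By induction each $\allow_j$ is shellable, and the order $\allow_m,\dots,\allow_1$ gives a shelling of $C$. In $C^{V\setminus Y}$, the job $t$ may join the first block of $\Phi\in\allow_j$ exactly when $j\le r$. The shelling therefore extends to $C^{V\setminus Y}$ as in the proof of Proposition~\ref{prop:shell}.
\end{proof}

The last assertion of Theorem~\ref{thm:dual} is a second extension of the theorem of Breuer and Klivans: the strict inequalities of an almost open conjunction may be replaced by arbitrary strict waiting conditions. We do not know whether every knot-free dual cell is partitionable. We also have no criterion for conjunctions that contain both strict and weak waiting conditions with $|A|\ge2$, or for the type $D$ conjunctions of~\cite{GK}.

\end{document}
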